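\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{{\bf SL}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\Sp}{{\bf Sp}}
\newcommand{\Spin}{{\bf Spin}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\pind}{\operatorname{pol\,ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\quo}{/\!\!/}
\newcommand{\N}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Polarizations and nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

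\begin{document}

\begin{abstract}
Losik, Michor and Popov proved that the vector invariants of a finite
linear group form the normalization of the algebra generated by
polarizations. We extend this theorem to reductive groups and give an
exact criterion for vector invariants to be integral over polarizations.
We then calculate the polarization index of every module of every simple
algebraic group, and list the modules of these groups for which the
normalization theorem holds for any number of vectors.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Throughout, $k$ is an algebraically closed field of characteristic zero,
$G$ is a reductive group over $k$, and $V$ is a finite dimensional
$G$-module. If $f\in k[V]^G$, the coefficients of
$f(t_1v_1+\dots+t_nv_n)$ as a polynomial in $t_1,\dots,t_n$ are invariants
of the tuple $(v_1,\dots,v_n)$, the \emph{polarizations} of $f$. As $f$
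varies they generate a subalgebra $\pol_nk[V]^G$ of $k[V^{\oplus n}]^G$.
The inclusion defines a dominant morphism
\[
\nu_n\colon V^{\oplus n}\quo G\longrightarrow
\operatorname{Spec}\pol_nk[V]^G .
\]

Losik, Michor and Popov \cite{LMP} proved that for finite $G$ this
morphism is finite and bijective, and hence is the normalization. For
infinite $G$ it need not be finite. They introduced the
\emph{polarization index} $\pind(V)$, the supremum of the $n$ for which
$\nu_n$ is finite, and calculated it for tori, for $\SL_2$, for the
standard modules of the classical groups, and for adjoint modules. Kraft
and Wallach \cite{KW} also treated $\SL_2$, and showed that the index of
$(k^2)^{\otimes r}$ under $\SL_2^r$ is $1$ for $r\ge3$. B\"urgin and
Draisma \cite{BD} settled the finiteness question for matrices and
bilinear forms; see also \cite{B}. Schwarz \cite{S2} classified the
modules of simple groups for which $\nu_n$ is an isomorphism. For finite
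groups in arbitrary characteristic, see \cite{DKW}.

In this paper we show that finiteness of $\nu_n$ is governed by those
orbits of unipotent subgroups that are affine subspaces of $V$
(Theorem~\ref{criterion}). This leads to a condition (N) on the finitely
many nilpotent orbits of $G$ which implies $\pind(V)=\infty$ and is
equivalent to $\pind(V\oplus V)=\infty$ (Theorem~\ref{thN}). It holds, for
instance, if no $\SL_2$ mapping to $G$ has a two-dimensional simple
submodule in $V$. If moreover the nonstable vectors have codimension at
least $2$, then every $\nu_n$ is the normalization
(Theorem~\ref{normal}). Both hypotheses are automatic for finite groups.

We then calculate the index of \emph{every} module of \emph{every} simple
group (Theorem~\ref{main}). It equals $1$, except for the modules in
Table~\ref{tab}. There trivial summands are omitted, modules are taken up
to automorphisms of the simply connected group $G$, and for a highest
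weight $\lambda=\sum a_i\omega_i$ of $\SL_m$ we put
\[
\textstyle d(\lambda):=a_1-\sum_{i\ge2}(m-i)a_i .
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c}
 & $G$ & $V$ & $\pind(V)$\\ \hline
1 & $\SL_m$, $m=2,3,4$ & any sum of modules $V(\lambda)$ with & $\infty$\\
  & & $d(\lambda)\ge m$, and $d(\lambda)$ even if $m=4$ & \\
2 & $\SL_m$, $m=3,4$ & $S^2k^m$ & $\infty$\\
3 & $\Spin_m$, $m\ge5$ & $k^m$ & $\infty$\\
4 & $\SL_m$ & $(k^m)^{\oplus j}$, $2j<m$ & $\lfloor (m-1)/j\rfloor$\\
5 & $\Spin_7$ & the spin module & $3$\\
6 & $\SL_m$, $m\ge5$ & $S^2k^m$ or $\Lambda^2k^m$ & $2$\\
7 & ${\sf G}_2$, ${\sf E}_6$ & of dimension $7$, $27$ respectively & $2$
\end{tabular}
\medskip
\caption{Modules of polarization index greater than one}\label{tab}
\end{table}

No novelty is claimed for the entries concerning $\SL_2$, standard modules
or bilinear forms, and the lower bounds in rows 5--7 come from \cite{S2}.
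The new points are the infinite families for $\SL_3$ and $\SL_4$ and the
completeness of the table. For example, a linear system of unstable
ternary forms of any degree $\ge2$ is destabilized by a single
one-parameter subgroup. The same holds for quaternary forms of even
degree, and fails already for pencils in every odd degree $\ge3$.

Finally, for simple $G$, we prove that all the $\nu_n$ are normalizations
exactly for the modules of row 1, with five exceptions
(Theorem~\ref{simplenormal}). Bijectivity does not extend to this setting
(Example~\ref{sextic}). For groups that are not simple we obtain the
criteria, but no complete list.

\subsection{Notation}
We write $\pi$ for categorical quotients and $\N_V$ for the nullcone of
$V$; its elements are called \emph{null}. A vector is \emph{stable} if its
orbit is closed and its stabilizer is finite.

For a homomorphism $\gamma\colon\Gm\to G$, possibly trivial,
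$V_{\ge0}(\gamma)$ and $V_{>0}(\gamma)$ are the sums of the weight spaces
of nonnegative and of positive weight.

An element $e\in\mathfrak g=\operatorname{Lie}G$ is \emph{nilpotent} if it
is tangent to a unipotent subgroup. Kernels of its powers are taken in $V$.

$V(\lambda)$ is the simple module with highest weight $\lambda$, the
$\omega_i$ are the fundamental weights in Bourbaki's numbering, and $R_d$
is the simple $\SL_2$-module of dimension $d+1$.

\section{\bf Finiteness and normalization}

\subsection{}
Let $F_n$ be the fibre of $\nu_n$ through $\pi(0)$. We use the following
facts from \cite[Section 3]{LMP}. The set $\pi^{-1}(F_n)$ consists of the
tuples whose span lies in $\N_V$. The conditions below are equivalent:
\begin{itemize}
\item $\nu_n$ is finite;
\item $n\le\pind(V)$;
\item $F_n=\{\pi(0)\}$;
\item every subspace $L\subseteq\N_V$ with $\dim L\le n$ lies in some
$V_{>0}(\gamma)$.
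\end{itemize}
The index is at least $1$, is not affected by trivial summands, and does
not decrease on passing to a submodule.

\begin{lemma}\label{curve}
Let $L',L''\subseteq V$ be subspaces with $\dim L'+\dim L''\le\pind(V)$.
Suppose that $f(u+w)=f(u)$ for all $f\in k[V]^G$, $u\in L'$, $w\in L''$.
Then $L'\subseteq V_{\ge0}(\gamma)$ and $L''\subseteq V_{>0}(\gamma)$ for
some $\gamma$.
\end{lemma}

\begin{proof}
Take bases $u_1,\dots,u_r$ of $L'$ and $w_1,\dots,w_s$ of $L''$. The
values of the polarizations at $z_t=(u_1,\dots,u_r,tw_1,\dots,tw_s)$ do
not depend on $t\in k$. Since $\nu_{r+s}$ is finite, $\pi(z_1)=\pi(z_0)$.
So $\overline{Gz_1}$ meets $\overline{Gz_0}$, which lies in the closed
$G$-stable set $V^{\oplus r}\oplus0$. By the Hilbert--Mumford theorem in
the form \cite[Theorem 1.4]{K}, there is a $\gamma$ such that
$\lim_{t\to0}\gamma(t)z_1$ exists and lies in this set.
\end{proof}

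\begin{lemma}\label{borel}
Suppose that $\pind(V)$ is finite, and put $n=\pind(V)+1$. There are
linearly independent $v_1,\dots,v_n\in V$ with the following properties.
\begin{enumerate}
\item[(i)] A unipotent subgroup of $G$ preserves their span and acts on it
as the full group of upper unitriangular matrices. In particular, some
nilpotent $e$ satisfies $ev_n=v_1$ and $ev_i=0$ for $i<n$.
\item[(ii)] There is no $\gamma$ with $v_1\in V_{>0}(\gamma)$ and
$v_2,\dots,v_n\in V_{\ge0}(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\GL_n$ acts on $V^{\oplus n}=\Hom(k^n,V)$ and preserves the
cone $F_n\ne\{\pi(0)\}$. Let $U\subset\GL_n$ be the upper unitriangular
group. By Borel's fixed point theorem, applied to
$\operatorname{Proj}k[F_n]$, the group $U$ preserves a $\Gm$-orbit in
$F_n\setminus\{\pi(0)\}$. It fixes this orbit pointwise, because every
morphism $U\to\Gm$ is constant.

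Let $v=(v_1,\dots,v_n)$ have closed $G$-orbit and lie over such a fixed
point. Then $v$ is not null, while its span $L$ lies in $\N_V$. Hence
$\dim L>\pind(V)$, and the $v_i$ are independent. If $\gamma$ were as in
(ii), the limit of $\gamma(t)v$ would be a point of $Gv$ with first entry
zero. This proves (ii).

For $b\in U$, the tuple $v\circ b$ has closed orbit and the same image
under $\pi$ as $v$. So $v\circ b\in Gv$. Thus the image of the normalizer
of $L$ in $\GL(L)\cong\GL_n$ contains $U$. A Levi subgroup of the preimage
of $U$ maps trivially to $U$, so its unipotent radical maps onto $U$. This
proves (i).
\end{proof}

\begin{definition}
Let $e\in\mathfrak g$ be nilpotent. A vector $v\in\ker e^2$ is an
\emph{$e$-obstruction} if no $\gamma$ satisfies $v\in V_{\ge0}(\gamma)$
and $ev\in V_{>0}(\gamma)$.
\end{definition}

\begin{theorem}\label{criterion}
\begin{enumerate}
\item[(i)] Let $n\ge2$. Then $\nu_n$ is finite if and only if the
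following holds: whenever an orbit of a unipotent subgroup of $G$ is an
affine subspace $u+L$ with $\dim L<n$, there is a $\gamma$ with
$u\in V_{\ge0}(\gamma)$ and $L\subseteq V_{>0}(\gamma)$.
\item[(ii)] $\pind(V)=1$ if and only if $V$ contains an $e$-obstruction
for some $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $u+L$ lies in an orbit, then $f(tu+w)=f(tu)$ for $f\in k[V]^G$,
$w\in L$ and $t\neq0$, hence for all $t$. So Lemma~\ref{curve} gives
necessity in (i). Conversely, let $n'=\pind(V)+1\le n$. Lemma~\ref{borel}
provides the orbit $v_{n'}+\langle v_1,\dots,v_{n'-1}\rangle$, which
violates the condition.

If $v$ is an $e$-obstruction, the orbit $\exp(ke)v=v+k\,ev$ violates the
condition for $n=2$. If $\pind(V)=1$, the vector $v_2$ of
Lemma~\ref{borel} is an $e$-obstruction.
\end{proof}

We say that $V$ has \emph{property} (N) if for every nilpotent
$e\in\mathfrak g$ there is a $\gamma$ such that
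\begin{equation}\label{N}
\ker e^2\subseteq V_{\ge0}(\gamma),\qquad
e(\ker e^2)\subseteq V_{>0}(\gamma).
\end{equation}

\begin{theorem}\label{thN}
The following are equivalent:
\begin{enumerate}
\item[(i)] $V$ has property {\rm(N)};
\item[(ii)] $\pind(V^{\oplus r})=\infty$ for every $r\ge1$;
\item[(iii)] $\pind(V\oplus V)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (N) passes from $V$ to $V^{\oplus r}$. It is incompatible with
Lemma~\ref{borel}, since there $v_i\in\ker e^2$ for all $i$ and
$v_1=ev_n$. So (i) implies (ii), which implies (iii).

Assume (iii), and let $u,u'\in\ker e^2$. The pair $(u,u')$ is not an
$e$-obstruction in $V\oplus V$, so $u\in V_{\ge0}(\gamma)$ and
$eu'\in V_{>0}(\gamma)$ for some $\gamma$. Passing to the limit gives
$f(u+eu')=f(u)$ for $f\in k[V]^G$. Since $\pind(V)=\infty$,
Lemma~\ref{curve} applies to $L'=\ker e^2$ and $L''=eL'$, and
yields \eqref{N}.
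\end{proof}

\begin{corollary}\label{noR1}
If $V$ does not contain $R_1$ for any homomorphism $\SL_2\to G$, then $V$
has property {\rm(N)}, and so $\pind(V)=\infty$.
\end{corollary}

\begin{proof}
By the Jacobson--Morozov theorem, a nilpotent $e\neq0$ is the image of the
raising operator under some $\SL_2\to G$. Let $\gamma$ be the restriction
to the diagonal torus. For a summand $R_j$ with $j\ge2$, the weights of
$\ker e^2$ are $j$ and $j-2$, and $e(\ker e^2)$ has weight $j$. So
\eqref{N} holds.
\end{proof}

This contains at once the cases of finite groups, of tori and of $\SL_2$
in which the index was shown to be infinite in \cite{LMP} and \cite{KW}.

\subsection{}
We turn to the degree of $\nu_n$.

\begin{theorem}\label{normal}
Suppose that the set of nonstable vectors of $V$ is empty or has
codimension at least $2$. Then every $\nu_n$ is birational. If in addition
$V$ has property {\rm(N)}, then for every $n$ the algebra
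$k[V^{\oplus n}]^G$ is the integral closure of $\pol_nk[V]^G$ in the field
of fractions of the latter.
\end{theorem}

\begin{proof}
Let $n\ge2$, and view tuples as linear maps $k^n\to V$. Two tuples $v,w$
have the same polarizations exactly when $\pi(v(a))=\pi(w(a))$ for all
$a\in k^n$.

Let $\Omega$ be the set of $v\in V^{\oplus2}$ such that $v(a)$ is stable
for all $a\ne0$. Its complement is the projection of a closed subset of
$\mathbb P^1\times V^{\oplus2}$ of codimension at least $2$. So $\Omega$
is open and dense.

Let $v\in\Omega$, and let $w$ have the same polarizations. A fibre of
$\pi$ through a stable vector is one orbit, so
\[
C=\{([a],g)\in\mathbb P^1\times G\mid g\,v(a)=w(a)\}
\]
maps onto $\mathbb P^1$. The action of $G$ on the set of stable vectors is
proper \cite[Corollary 2.5]{MFK}. Hence $C\to\mathbb P^1$ is proper, and
$C$ is complete. Since $G$ is affine, a component of $C$ dominating
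$\mathbb P^1$ has the form $\mathbb P^1\times\{g\}$. Thus $w=gv$.

Now let $v,w\in V^{\oplus n}$ have the same polarizations, and let
$(v_1,v_2)\in\Omega$. For $a$ in a dense open subset of $k^n$ we have
$(v_1,v(a))\in\Omega$. So some $g_a\in G$ satisfies $g_av_1=w_1$ and
$g_av(a)=w(a)$. The first equation has finitely many solutions, so one
element $g$ serves for a dense set of $a$. By linearity $w=gv$.

Thus a general fibre of $\nu_n$ is one point, and $\nu_n$ is birational.
The last claim follows from Theorem~\ref{thN} and the normality of
$V^{\oplus n}\quo G$.
\end{proof}

For finite $G$ we have $\Omega=V^{\oplus2}$, and the proof recovers the
bijectivity proved in \cite{LMP}.

\begin{example}\label{sextic}
Theorem~\ref{normal} applies to the $\SL_2$-module $R_6$. The triples
$(x^6,x^3y^3,y^6)$ and $(y^6,x^3y^3,x^6)$ have closed orbits by the proof
of Lemma~\ref{weights} below. Their polarizations agree, because
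$ax^6+bx^3y^3+cy^6$ and $cx^6+bx^3y^3+ay^6$ are conjugate under the
diagonal torus when $ac\ne0$. But an element of $\SL_2$ interchanging
$x^6$ and $y^6$ changes the sign of $x^3y^3$. So $\nu_3$ is not injective.
\end{example}

\section{\bf Modules of index one}

\subsection{}
From now on $G$ is connected, semisimple and simply connected, with
maximal torus $T$. Such groups and their modules are defined over
$\overline{\mathbb Q}$, and the properties of $\nu_n$ that we study are
unchanged by extension of algebraically closed fields. So we may take
$k=\mathbb C$.

Call a vector $w=(w_1,\dots,w_r)$ in a direct sum of modules
\emph{root-free} if no two $T$-weights occurring in the same $w_i$ differ
by a root. A \emph{relation} of $w$ is a linear relation, with positive
coefficients, among a nonempty set of its weights. If $v$ is root-free and
$e$ is a root vector, then $(v,ev)$ is root-free. The next lemma rests on
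the closedness criterion of Dadok and Kac \cite{DK}.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(i)] A root-free vector that has a relation is not null.
\item[(ii)] Let $e^2v=0$. If $(v,ev)$ is root-free and has a relation
involving a weight of $ev$, then $v$ is an $e$-obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be root-free, and let $w^0$ be the sum of those weight components
whose weights occur in some relation. Then $Tw^0$ is the closed orbit in
$\overline{Tw}$. Take a Hermitian product, invariant under a compact form
of $G$ compatible with $T$, for which the summands are orthogonal. Let
$w'$ be a shortest vector in $Tw^0$. It is orthogonal to
$(\operatorname{Lie}T)w'$ by minimality, and to its images under root
vectors because it is root-free. By the Kempf--Ness theorem \cite{KN},
$Gw'=Gw^0$ is closed. So it is the closed orbit in $\overline{Gw}$.

In (i) we have $w^0\ne0$. In (ii), for $w=(v,ev)$, we have
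$w^0\notin V\oplus0$. Hence $\overline{Gw}$ does not meet $V\oplus0$.
\end{proof}

The hypothesis on the relation in (ii) holds if $ev\neq0$ and the weights
of $v$ have sum zero and span the whole space of weights.

Products below are taken in the algebra
$\bigoplus_\lambda V(\lambda)$ with the Cartan multiplication. It is a
domain on which $G$ acts by automorphisms.

\begin{lemma}\label{product}
Let $(v_i)\in\bigoplus_iV(\lambda^i)$ be an $e$-obstruction. Suppose that
each $w_i\in V(\mu^i)$ is not null and is killed by $e$. Then
$(v_iw_i)\in\bigoplus_iV(\lambda^i+\mu^i)$ is an $e$-obstruction.
\end{lemma}

\begin{proof}
We have $e(v_iw_i)=(ev_i)w_i$. For any $\gamma$, the lowest weight
occurring in a product is the sum of the lowest weights of the factors,
and the lowest weight in $w_i$ is $\le0$. So a $\gamma$ that serves for
$(v_iw_i)$ would serve for $(v_i)$.
\end{proof}

Given a nontrivial homomorphism $S=\SL_2\to G$, let $Z$ be the connected
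centralizer of its image, and put $M_j(V)=\Hom_S(R_j,V)$.

\begin{lemma}\label{M1}
If the $Z$-module $M_1(V)$ has a nonconstant invariant, then $\pind(V)=1$.
\end{lemma}

\begin{proof}
Take $\varphi\ne0$ in $M_1(V)$ with closed $Z$-orbit. As a point of the
$G\times S$-module $\Hom(R_1,V)=V^{\oplus2}$, it is fixed by the graph $H$
of the homomorphism. The connected centralizer of $H$ is $Z$. By Luna's
criterion \cite{Lu}, the orbit of an $H$-fixed point is closed if and only
if its orbit under the centralizer of $H$ is closed. So
$(G\times S)\varphi=G\varphi$ is closed, and $\varphi$ is not null. But
$\varphi(R_1)\subseteq\N_V$.
\end{proof}

\begin{example}
Let $G=\SL_2^r$ and $V=R_{d_1}\otimes\dots\otimes R_{d_r}$, with all
$d_i\ge1$ and $V\ne R_1\otimes R_1$. If no partial product
$\bigotimes_{i\in I}R_{d_i}$ contains $R_1$ for the diagonal action, then
$\pind(V)=\infty$ by Corollary~\ref{noR1}. Otherwise $\pind(V)=1$. Indeed,
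$M_1(V)$ then contains $\bigotimes_{j\notin I}R_{d_j}$. By
Lemma~\ref{weights}(i), applied to the sum of a highest and a lowest
vector, this module has a nonconstant invariant unless it is a single
factor $R_{d_j}=R_1$. In that case replace $I$ by $\{j\}$.
\end{example}

\subsection{}\label{typeA}
In this subsection $G=\SL_m$. Weights are integer sequences modulo
constant sequences, and $|\lambda|=\sum\lambda_i$. Then
\[
d(\lambda)=|\lambda|-m\lambda_2,\qquad
d(\lambda^*)=m\lambda_{m-1}-|\lambda| ,
\]
where $\lambda^*$ is the highest weight of the dual module. Let
$x_1,\dots,x_m$ be the standard basis of $k^m$, with weights
$\ve_1,\dots,\ve_m$, and let $y_1,\dots,y_m$ be the dual basis. Let $e$ be
the root vector sending $x_2$ to $x_1$. Put
$\sigma_i=\omega_i+(m-i)\omega_1$, so that
\begin{equation}\label{sigma}
\textstyle\lambda=\sum_i a_i\omega_i
=d(\lambda)\,\omega_1+\sum_{i\ge2}a_i\sigma_i .
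\end{equation}
The vector $w_i=(x_1\wedge\dots\wedge x_i)\,x_{i+1}\cdots x_m\in
V(\sigma_i)$ has weight zero, so it is not null. It is killed by $e$.

\begin{lemma}\label{bigd}
Let $d(\lambda)\ge3$. If $m\ge5$, or if $m=4$ and $d(\lambda)$ is odd,
then $\pind(V(\lambda))=1$.
\end{lemma}

\begin{proof}
Let $e'$ send $x_2$ to $x_1$ and $x_4$ to $x_3$, and kill the other $x_i$.
It kills $q=x_1x_4-x_2x_3$. Consider
\begin{align*}
v&=qx_2+x_3^2x_4+\textstyle\sum_{i\ge5}x_i^3,& e'v&=qx_1+x_3^3
&&(m\ge4),\\
v&=q^2+x_2x_5^3+x_3^3x_4+\textstyle\sum_{i\ge6}x_i^4,&
e'v&=x_1x_5^3+x_3^4&&(m\ge5).
\end{align*}
In both cases $(e')^2v=0$ and $(v,e'v)$ is root-free. The products
\[
\textstyle (x_1x_2x_4)^3\,x_3^3\prod_{i\ge5}x_i^3,\qquad
(x_2x_5^3)^4(x_1^2x_4^2)^6(x_2^2x_3^2)^4\,x_3^4\prod_{i\ge6}(x_i^4)^3
\]
are powers of $x_1\cdots x_m$, and give relations involving $e'v$. So both
vectors are $e'$-obstructions. Multiplying by powers of the nondegenerate
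form $q+\sum_{i\ge5}x_i^2$, we get $e'$-obstructions in
$S^{d(\lambda)}k^m$.

By \eqref{sigma} and Lemma~\ref{product}, it remains to find in each
$V(\sigma_i)$ a vector that is killed by $e'$ and is not null. For
$i\ge4$ take $w_i$. For $i=3$ take the vector of weight zero
\[
\bigl((x_1\wedge x_2\wedge x_3)x_4-(x_1\wedge x_2\wedge x_4)x_3\bigr)
x_5\cdots x_m .
\]
It is nonzero, since the kernel of the multiplication on
$\Lambda^3k^m\otimes k^m$ is $\Lambda^4k^m$. For $i=2$ take
$(x_1\wedge x_4+x_3\wedge x_2)\,q\,x_5\cdots x_m$. Its weights are
$\pm(\ve_1+\ve_4-\ve_2-\ve_3)$ and possibly $0$, so
Lemma~\ref{weights}(i) applies.
\end{proof}

For $m\ge3$, regard $V(\lambda)$ as a $\GL_m$-module and decompose it
under $\GL_2\times\GL_{m-2}$ as $\bigoplus_\mu V(\mu)\otimes N_\mu$, where
$\mu=(\mu_1\ge\mu_2)$. By the interlacing rule, $N_\mu\ne0$ if and only if
\begin{equation}\label{interlace}
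\lambda_1\ge\mu_1\ge\lambda_{m-1},\qquad \lambda_2\ge\mu_2\ge\lambda_m .
\end{equation}
With $a_+=\max(a,0)$, put
\[
t(\mu)=\lambda_m+(\lambda_{m-2}-\mu_1)_++(\lambda_{m-1}-\mu_2)_+ .
\]

\begin{lemma}\label{tails}
Let $\mu$ satisfy \eqref{interlace}, and let $\zeta\in\mathbb Z^{m-2}$
satisfy $|\mu|+|\zeta|=|\lambda|$. Assume one of the following:
\begin{enumerate}
\item[(a)] the entries of $\zeta$ differ by at most $1$;
\item[(b)] $m\ge4$, $t(\mu)<0$, one entry of $\zeta$ is $-1$, and the
others are nonnegative and differ by at most $1$.
\end{enumerate}
Then $(\mu_1,\mu_2,\zeta)$ is a weight of $\ker e$. If $\mu_1>\mu_2$, then
$(\mu_1-1,\mu_2+1,\zeta)$ is a weight of $\ker e^2$.
\end{lemma}

\begin{proof}
It suffices to show that $\zeta$ is a weight of $N_\mu$. The weights of
$N_\mu$ are stable under permutations, and under moving a unit from an
entry to a smaller entry. This gives case (a).

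For (b), note that
\[
\bigl(\lambda_1,\dots,\lambda_{m-3},\min(\lambda_{m-2},\mu_1),
\min(\lambda_{m-1},\mu_2)\bigr)
\]
interlaces $\lambda$, and that the $\GL_{m-1}$-module with this highest
weight contains $V(\mu)$. So $N_\mu$ has a weight with last entry
$t(\mu)\le-1$. Since $|\zeta|\ge-1$, we can move units to this entry until
it equals $-1$. We then level the other entries.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose that $m\ge4$, $\lambda_2\ge0\ge\lambda_{m-1}$, $\lambda_m<0$ and
$0\le|\lambda|\le m-3$. Then $\pind(V(\lambda))=1$.
\end{lemma}

\begin{proof}
Put $c=|\lambda|+1$ and $b=m-1-c$, so that $b,c\ge1$. Consider the $m$
cyclic shifts of $\kappa=(-1,0^b,1^c)$. We first show that each of them is
a weight of $\ker e^2$.

We have $\lambda_1\ge1$. Also $\lambda_{m-2}+\lambda_m\le0$, since
otherwise $|\lambda|\ge(m-2)(1-\lambda_m)+2\lambda_m\ge m-2$. Hence
$t(\mu)<0$ whenever $\mu_1\ge1$ and $\mu_2\ge\lambda_{m-1}$. We apply
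Lemma~\ref{tails} according to the first two entries of the shift.
\begin{itemize}
\item For $(-1,0)$ and $(1,-1)$, use (a) with $\mu=(0,-1)$ and
$\mu=(1,-1)$.
\item For $(0,1)$, use (b) with $\mu=(1,0)$.
\item The pair $(1,1)$ occurs only if $|\lambda|\ge1$. Use (b) with
$\mu=(1,1)$ if $\lambda_2\ge1$. Otherwise $\lambda_1\ge2$, and we use
$\mu=(2,0)$.
\item The pair $(0,0)$ occurs only if $|\lambda|\le m-4$. Use (b) with
$\mu=(1,-1)$ if $\lambda_{m-1}<0$. Otherwise use $\mu=(0,0)$. Here
$t(\mu)=\lambda_m+\lambda_{m-2}$ is negative, since otherwise
$|\lambda|\ge\lambda_1+\dots+\lambda_{m-3}\ge m-3$.
\end{itemize}

Let $v$ be a sum of nonzero vectors of $\ker e^2$, one of each of these
$m$ weights. Then $ev\ne0$, because of the shift beginning with $(0,1)$.
If two shifts differed by a root, they would differ by a transposition of
the entry $-1$ with an entry $0$. They would then have their entries $1$
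in the same places, and so would coincide. Thus $v$ is root-free.

The shifts have sum zero as weights of $\SL_m$. Differences of consecutive
shifts are the shifts of one sequence, whose discrete Fourier transform is
$1+z^b-2z^{-1}$. On the unit circle this vanishes only at $z=1$. So the
shifts span the space of weights, and $v$ is an $e$-obstruction by
Lemma~\ref{weights}(ii).
\end{proof}

\begin{proposition}\label{simpleA}
A nontrivial simple $\SL_m$-module that is not in Table~{\rm\ref{tab}} has
index $1$.
\end{proposition}

\begin{proof}
For $m=2$ the only such module is $R_1$, and Lemma~\ref{M1} applies. Let
$m\ge3$. By Lemma~\ref{bigd} and row 1 of the table, we may assume that
$d(\lambda)\le2$ and $d(\lambda^*)\le2$. In each case below, $v$ is a sum
of vectors of $\ker e^2$ with the stated weights, and we apply
Lemma~\ref{weights}(ii).

\emph{Case $m=3$.} Up to duality, $\lambda=(d+b,0,-b)$ with $0\le d\le2$
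and $b\ge1$. We use Lemma~\ref{tails}(a). If $d\le1$, take the weights
$(0,1,d-1)$ and $(-1,0,d+1)$. Adding to each the corresponding weight of
$ev$ gives $(2d-3)\ve_3$ and $(2d+3)\ve_3$, which have opposite signs. If
$d=2$, take $(0,1,1)$ and $(3,0,-1)$. The relation is
\[
4(0,1,1)+(1,0,1)+(3,0,-1)=(4,4,4).
\]

Now let $m\ge4$. Up to duality we may normalize $\lambda$ so that
$0\le|\lambda|\le m/2$. Then $d(\lambda)\le2$ gives $\lambda_2\ge0$.

\emph{Case $m=4$, $|\lambda|=2$.} From $d(\lambda^*)\le2$ we get
$\lambda_3\le1$. Excluding $\Lambda^2k^4$, $S^2k^4$ and its dual, we have
$\lambda_1\ge2$ and $\lambda_4\le-1$. Take the weights $(0,1,1,0)$ and
$(1,0,-1,2)$. The relation is
\[
2(0,1,1,0)+(1,0,1,0)+(1,0,-1,2)=(2,2,2,2).
\]
The first weight is given by Lemma~\ref{tails}(a) with $\mu=(1,0)$, and
the second by Lemma~\ref{tails}(b), as follows. If $\lambda_2\ge2$ and
$\lambda_3\le-1$, take $\mu=(2,-1)$; then
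$t(\mu)=\lambda_2+\lambda_4-2<0$, as $\lambda_2+\lambda_4\le|\lambda|/2$.
Otherwise take $\mu=(1,0)$; then $t(\mu)$ equals $\lambda_4$ or
$1-\lambda_1$.

\emph{Remaining cases.} Here $|\lambda|\le m-3$, so $d(\lambda^*)\le2$
gives $\lambda_{m-1}\le0$. If $\lambda_m<0$, Lemma~\ref{cyclic} applies.
Otherwise $\lambda$ is a partition with $\lambda_{m-1}=0$. If
$\lambda_1\ge2$ and $\lambda_2\ge1$, that lemma applies to the dual weight
$(1-\lambda_m,\dots,1-\lambda_1)$. The modules $k^m$, $S^2k^m$ and
$\Lambda^2k^m$ are in the table. This leaves $\Lambda^ik^m$ with
$3\le i\le m/2$, on which $e^2=0$.

Unless $i=3$ and $m\le8$, the dimension of this module exceeds $\dim G$.
A simple module of a simple group with this property has finite generic
stabilizer \cite{AVE}, and hence contains stable vectors \cite{P}. A
stable vector $v$ is an $e$-obstruction, because $ev\neq0$ and
$v\in V_{\ge0}(\gamma)$ only for trivial $\gamma$.

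Let $i=3$. For $m=6$ take $v=x_2\wedge(x_3\wedge x_4+x_5\wedge x_6)$; the
four weights of $(v,ev)$ have sum zero. For $m=7,8$ take
$v=\sum_{a\bmod m}x_a\wedge x_{a+1}\wedge x_{a+3}$. Any two of these
triples share at most one index, so $v$ is root-free. Its weights have sum
zero, and they span because $1+z+z^3$ has no zero on the unit circle.
\end{proof}

\begin{proposition}\label{pairsA}
Let $m\ge3$, and let $V',V''$ be nontrivial simple $\SL_m$-modules with
$\pind(V'\oplus V'')>1$. Then, after possibly dualizing both, either
$V'=V''=k^m$, or both highest weights satisfy the condition in row $1$ of
Table~{\rm\ref{tab}}.
\end{proposition}

\begin{proof}
By Proposition~\ref{simpleA}, both modules are in the table. In all the
excluded cases we construct an $e$-obstruction $(v',v'')$.

First let $V'=S^2k^m$ and $V''=V(\lambda)$. Take
$v'=x_1^2+x_2x_3+\sum_{i\ge4}x_i^2$. Its weights have a relation involving
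all of them, and span the hyperplane $\kappa_2=\kappa_3$. The weight of
$ev'=x_1x_3$ has $\kappa_2<\kappa_3$. So it suffices to find a weight
vector $v''\in\ker e^2$ with $\kappa_2>\kappa_3$. If
$\lambda_2>\lambda_m$, take the extremal weight
$(\lambda_1,\lambda_2,\lambda_m,\dots)$. Otherwise $V''=S^dk^m$, and we
take $x_1^{d-1}x_2$.

In the other cases we may replace a module of row 1 by $S^dk^m$ with
$d\ge m$. This follows from \eqref{sigma} and Lemma~\ref{product}, using
the vectors $w_i$, or their analogues for the dual modules. Write
$\eta_j=x_j\wedge x_{j+1}+x_{j+2}\wedge x_{j+3}+\dots+x_{m-1}\wedge x_m$.
Up to order and duality, the remaining pairs are listed below. Rows
containing $\Lambda^2$ are needed only for $m\ge4$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
V'&v'&V''&v''\\ \hline
k^m&x_2&(S^d)^*,\ d\ge1&y_1y_2^{d-1}\\
 & &S^d,\ d\ge m&\sum_{i\ge3}x_i^d\\
 & &(\Lambda^2)^*&y_1\wedge y_2\\
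 & &\Lambda^2&\eta_3\ (m\text{ even}),\quad\eta_2\ (m\text{ odd})\\ \hline
\Lambda^2&x_2\wedge x_3&(\Lambda^2)^*&y_1\wedge y_3\\
 & &\Lambda^2,\ m\text{ even}&x_2\wedge x_4+\eta_5\\
 & &\Lambda^2,\ m\text{ odd}&x_1\wedge x_2+\eta_4\\
 & &S^d,\ d\ge m=4&x_1^{d-1}x_2+x_4^d\\ \hline
S^d,\ d\ge m&x_2\sum_{i\ge3}x_i^{d-1}&(S^{d'})^*,\ d'\ge m&
y_1\sum_{i\ge3}y_i^{d'-1}
\end{array}
\]
All these vectors are root-free and killed by $e^2$. In the first eight
rows there is a relation among the weights of $ev'$, of $v''$ and, if
needed, of $v'$. For instance, in the eighth row it is
\[
(\ve_1+\ve_3)+(d-1)(\ve_2+\ve_3)+\bigl((d-1)\ve_1+\ve_2\bigr)+d\ve_4=0 .
\]
In the last row the weights of $(v',ev')$ have sum $(m-2d)(\ve_1+\ve_2)$,
and those of $(v'',ev'')$ have sum $(2d'-m)(\ve_1+\ve_2)$. The two
coefficients have opposite signs. So Lemma~\ref{weights}(ii) applies
throughout.
\end{proof}

\subsection{}
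Now let $G$ be simple and not of type ${\sf A}$. We use the following part
of the classification in \cite{SK}.

\smallskip
\noindent$(*)$ \emph{Up to duality, the only simple modules of simple
groups without nonconstant invariants are the standard modules of $\SL_m$
and $\Sp_{2r}$, the module $\Lambda^2k^m$ of $\SL_m$ with $m$ odd, and a
half-spin module of $\Spin_{10}$.}
\smallskip

\begin{proposition}\label{simpleother}
A nontrivial simple $G$-module that is not in Table~{\rm\ref{tab}} has
index $1$.
\end{proposition}

\begin{proof}
Let $S$ be the $\SL_2$ of a long root $\theta$, and write
$M_j(\lambda)=M_j(V(\lambda))$. The group $Z$ is semisimple. Write
$\lambda=\omega_{i_1}+\dots+\omega_{i_s}$, in any order. Multiplying
highest vectors for $SZ$ shows that $M_1(\lambda)$ has a highest weight
\begin{equation}\label{sum}
\mu=\mu^1+\dots+\mu^s ,
\end{equation}
where $\mu^1$ is any highest weight of $M_1(\omega_{i_1})$ and, for $a>1$,
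$\mu^a$ is any highest weight of $M_0(\omega_{i_a})$. By Lemma~\ref{M1},
it suffices that the simple $Z$-module with highest weight $\mu$ have a
nonconstant invariant.

\emph{Types ${\sf F}_4$, ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$.} Here $Z$
has type ${\sf C}_3$, ${\sf A}_5$, ${\sf D}_6$, ${\sf E}_7$ respectively.
Normalize $\|\theta\|^2=2$. For $j=0,1$, each $\omega_i$ pairs to $j$ with
the coroot of some long root. So an extremal vector of $V(\omega_i)$ gives
a highest weight of $M_j(\omega_i)$ with squared length
$\|\omega_i\|^2-j/2$. Dominant weights have nonnegative inner products,
whence $\|\mu\|^2\ge\sum_a\|\omega_{i_a}\|^2-1/2$.

By $(*)$, the only weights $\mu$ to be avoided are that of the standard
module of $\Sp_6$, with $\|\mu\|^2=1/2$, and those of the standard module
of $\SL_6$ and its dual, with $\|\mu\|^2=5/6$. This leaves only
$\lambda=\omega_4$ for ${\sf F}_4$, treated below, and the
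$27$-dimensional modules of ${\sf E}_6$.

\emph{Type ${\sf G}_2$.} Here $Z$ has type ${\sf A}_1$. We have
$M_1(\omega_1)=R_1$, $M_1(\omega_2)=R_3$ and $M_0(\omega_i)=R_2$. So
$\mu\ge3$ unless $\lambda=\omega_1$.

\emph{Type ${\sf C}_r$, $r\ge2$.} Here $Z=\Sp_{2r-2}$. Denote its
fundamental weights by $\omega_i'$, and put $\omega_0'=0$. The module
$M_1(\omega_i)$ has highest weight $\omega'_{i-1}$. The module
$M_0(\omega_i)$ has highest weights $\omega_i'$ (if $i<r$) and
$\omega'_{i-2}$ (if $i\ge2$). We need $\mu\ne\omega_1'$. For
$\lambda=d\omega_1$ we get $\mu=(d-1)\omega_1'$. Otherwise choose
$i_1\ge2$, and take the other terms in \eqref{sum} nonzero when possible.
This leaves three cases: $\lambda=2\omega_1$; $\lambda=\omega_2$ with
$r\ge3$; and $\lambda=d\omega_2$ with $r=2$.

The first is the adjoint module, which has index $1$ by \cite{LMP}.

In the second, and for $\omega_4$ of ${\sf F}_4$, the nonzero weights are
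the short roots. Choose short roots $\beta,\beta'$ at an angle of
$60^\circ$, and let $e$ be a root vector for $\beta-\beta'$. Let $v$ have
weights $\beta'$ and $-\beta$. Then $e^2v=0$, the weights of $ev$ are
$\beta$ and $-\beta'$, and $\beta+\beta'$ is not a root. So $v$ is an
$e$-obstruction.

In the third, $G=\Spin_5$, and $d\ge2$ because $k^5$ is in the table. Let
$u_{\pm1},u_{\pm2},u_0\in k^5$ have weights $\pm\ve_1,\pm\ve_2,0$, and let
$e$ be a root vector for $\ve_1-\ve_2$. The vector
$v=u_0^{d-1}u_2+u_{-2}^{d-1}u_{-1}$ is root-free and killed by $e^2$. It
has the weight $\ve_2$, and $ev$ has the weight $-d\ve_2$. So it is an
$e$-obstruction.

\emph{The groups $\Spin_m$, $m\ge7$.} Here $Z$ is isogenous to
$\SL_2\times\Spin_l$ with $l=m-4$. Write $\mu=(j;\xi_1,\dots,\xi_p)$,
where $p=\lfloor l/2\rfloor$. We claim that $\xi_1\ge1$ is enough.

If the $Z$-module is self-dual, apply Lemma~\ref{weights}(i) to the
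weights $\pm\mu$. Otherwise $l=2p$ with $p\ge3$ odd, and $\xi_p\neq0$. If
$j=0$, use $(*)$. If $j>0$, split the coordinates into the three groups
$(\xi_1,\dots,\xi_{p-2})$, $(\xi_{p-1})$ and $(\xi_p,j)$. Changing the
signs in an even number of groups gives four extremal weights with sum
zero. The difference of two of them either has a coordinate
$\pm2\xi_1$, or has nonzero components for both factors of $Z$. So it is
not a root, and Lemma~\ref{weights}(i) proves the claim.

The fundamental modules are the (half-)spin modules and the
$\Lambda^ik^m$ with $i\le(m-3)/2$. The latter contain
$\Lambda^ik^l\oplus(k^4\otimes\Lambda^{i-1}k^l)$. So in \eqref{sum} the
module $\Lambda^ik^m$ can contribute $1$ to $\xi_1$ through $M_0$, and
also through $M_1$ if $i\ge2$. A (half-)spin module contributes $1/2$
through either. Hence we can achieve $\xi_1\ge1$ unless $V(\lambda)$ is
$k^m$ or a (half-)spin module.

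For $m=7,8$ these modules are in the table. For a (half-)spin module with
$m\ge9$, take instead $S=\Spin_3$, so that $Z=\Spin_{m-3}$. Then $M_1$ has
the weights $\pm\frac12(1,\dots,1)$, with at least three entries. Their
difference is not a root, so Lemmas~\ref{weights}(i) and \ref{M1} apply.
\end{proof}

\begin{proposition}\label{pairsother}
If $V'$ and $V''$ are nontrivial simple $G$-modules, then
$\pind(V'\oplus V'')=1$.
\end{proposition}

\begin{proof}
We may assume that both modules are in the table. A long root vector $e$
then has square zero on both. Take a weight vector $v'\in V'$ with
$ev'\ne0$, and let $\kappa$ be the weight of $ev'$. If $V''\cong V'^*$,
take $v''$ of weight $-\kappa$. If $V'=V''$ is a $27$-dimensional module
of ${\sf E}_6$, take $v''$ with two weights $\kappa',\kappa''$ such that
$\kappa+\kappa'+\kappa''=0$; here $\|\kappa'-\kappa''\|^2=4$. In both
cases $(v',v'')$ is an $e$-obstruction.

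Up to triality, there remains the sum of $k^m$ and a (half-)spin module
for $m=7,8$. Let $e$ be a root vector for $\ve_1-\ve_2$ plus a root vector
for $\ve_3$ (if $m=7$) or for $\ve_3+\ve_4$ (if $m=8$). Take $v'$ of
weight $\ve_2$ and $v''$ of weight $-\frac12\sum\ve_i$. Both are killed by
$e^2$. The vectors $v',ev',v'',ev''$ are nonzero weight vectors whose
weights have sum zero, so Lemma~\ref{weights}(ii) applies.
\end{proof}

\section{\bf Polarization index for simple groups}

\subsection{}
We first find the modules of infinite index.

\begin{lemma}\label{row1}
The modules in row $1$ of Table~{\rm\ref{tab}} have property {\rm(N)}.
\end{lemma}

\begin{proof}
Consider first the root vector $e$ of Subsection~\ref{typeA}, and take
$\gamma(t)=\operatorname{diag}(t,t^{1-m},t,\dots,t)$. In a summand
$V(\lambda)$, a weight $\kappa$ has $\gamma$-weight $|\lambda|-m\kappa_2$.
By \eqref{interlace}, $\kappa_2\le\lambda_2$ on $\ker e$ and
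$\kappa_2\le\lambda_2+1$ on $\ker e^2$; for $m=2$ this is clear. So the
$\gamma$-weights are at least $d(\lambda)>0$ on $\ker e$, and at least
$d(\lambda)-m\ge0$ on $\ker e^2$. This gives \eqref{N}.

The other nonzero nilpotent elements have Jordan type $(3)$, $(3,1)$,
$(2,2)$ or $(4)$. The element $-1$ of the corresponding $\SL_2$ acts on
$k^m$ trivially for the first two types, and as $-1$ for the last two. For
$m=4$, the number $|\lambda|\equiv d(\lambda)\pmod4$ is even. So $-1$ acts
trivially on $V$ in every case, and $V$ does not contain $R_1$. The proof
of Corollary~\ref{noR1} gives \eqref{N}.
\end{proof}

The next case belongs to the subject of \cite{BD}; we include a short
proof.

\begin{lemma}\label{quadrics}
For $m=3,4$, the $\SL_m$-module $S^2k^m$ has infinite index.
\end{lemma}

\begin{proof}
Let $L\ne0$ be a space of degenerate symmetric bilinear forms on an
$m$-dimensional space $E$. It suffices to find subspaces $K\subseteq K'$
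of $E$ with $\dim K+\dim K'>m$ and $A(K,K')=0$ for all $A\in L$. Indeed,
give $K$, $K'/K$ and $E/K'$ the weights $1,0,-1$, and subtract the
average, which is positive. After clearing denominators we get a $\gamma$
with $L\subseteq V_{>0}(\gamma)$. If $L$ has a common kernel $K\neq0$,
take $K'=E$. Assume it has none.

If all forms in $L$ have rank $\le2$, the quadrics are pairs of
hyperplanes. By Bertini's theorem they have a common hyperplane or are
composed with a pencil of hyperplanes. The second possibility gives a
common kernel. In the first, take the common hyperplane for $K=K'$.

Otherwise $m=4$ and the general rank is $3$. The adjugate of $A\in L$ is a
symmetric matrix of rank one whose entries are cubic forms on $L$. By
unique factorization it equals $g(A)\,h(A)h(A)^{\sf T}$, where $g$ is a
form and $h\colon L\to E$ is homogeneous of degree at most $1$. We have
$Ah(A)=0$. As there is no common kernel, $h$ is linear and $K=h(L)$ has
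dimension at least $2$.

Now $Ah(B)=-Bh(A)$. So $A(h(B),h(C))$ is skew in $A,B$ and symmetric in
$B,C$, and therefore vanishes. If $\dim K\ge3$, take $K'=K$. If
$\dim K=2$, the skew map $(A,B)\mapsto Ah(B)\in E^*$ factors through
$\Lambda^2K$. Its values span at most a line, and we take for $K'$ their
common zero space.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a simply connected simple algebraic group, and let $V\ne0$ be a
$G$-module with $V^G=0$. If, up to an automorphism of $G$, the module $V$
is in Table~{\rm\ref{tab}}, then $\pind(V)$ has the value given there.
Otherwise $\pind(V)=1$.
\end{theorem}

\begin{proof}
Suppose that $\pind(V)>1$. By Propositions~\ref{simpleA}, \ref{pairsA},
\ref{simpleother} and \ref{pairsother}, either $V$ is in the table or, up
to duality, $V=(k^m)^{\oplus j}$ for $\SL_m$.

For $j<m$, the module $(k^m)^{\oplus j}$ has only constant invariants,
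while its $n$-fold sum has nonconstant ones exactly when $nj\ge m$. So its
index is $\lfloor(m-1)/j\rfloor$. For $j\ge m$ it contains
$(k^m)^{\oplus(m-1)}$, and so has index $1$. This proves row 4 and the
completeness of the table.

Rows 1 and 2 follow from Theorem~\ref{thN} and Lemmas~\ref{row1} and
\ref{quadrics}. Row 3 is in \cite{LMP}. By \cite[Section 4]{S2}, which
rests on the tables of \cite{S1}, $\nu_3$ is an isomorphism in row 5 and
$\nu_2$ is an isomorphism in rows 6 and 7. This gives the lower bounds.

For the upper bounds we exhibit tuples that span a subspace of $\N_V$, are
root-free, and have a relation. By Lemma~\ref{weights}(i) they are not
null.

For $\Spin_7$ take a weight basis of a submodule $k^4$ of the subgroup
$\SL_4$. For ${\sf G}_2$ take a weight basis of a submodule $k^3$ of the
subgroup $\SL_3$. For ${\sf E}_6$ take the matrices $E_{ab}-E_{ba}$,
$a<b$, in a submodule $k^3\otimes k^3$ of the subgroup of type
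$3{\sf A}_2$; their combinations are singular matrices. In these three
cases the sum of all the weights that occur is zero.

For $\Lambda^2k^m$ with $m$ odd, take
\[
x_1\wedge x_2+\eta_4,\qquad x_2\wedge x_3,\qquad x_3\wedge x_1 .
\]
For $m$ even, take
\[
x_1\wedge x_2+x_4\wedge x_5+\eta_7,\qquad
x_2\wedge x_3+x_5\wedge x_6,\qquad x_3\wedge x_1+x_6\wedge x_4 .
\]
Every combination is degenerate, and so is null. Giving the terms of
$\eta_j$ the coefficient $2$ and the others the coefficient $1$ yields a
relation.

For $S^2k^m$ take
\[
\textstyle x_1x_3-x_2^2+\sum_{i\ge6}x_i^2,\qquad x_1x_5-x_2x_4,\qquad
x_2x_5-x_3x_4 .
\]
The parts in $x_1,\dots,x_5$ are the maximal minors of a $2\times3$ matrix
of linear forms. Their combinations have rank at most $4$, so every
combination of the three forms is degenerate. The product
$(x_1x_5)^2(x_3x_4)^2x_2^2\prod_{i\ge6}x_i^2$ gives a relation.
\end{proof}

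\subsection{}
We can now say exactly when the normalization theorem for finite groups
remains true for a simple group.

\begin{theorem}\label{simplenormal}
Let $G$ and $V$ be as in Theorem~{\rm\ref{main}}. The following are
equivalent:
\begin{enumerate}
\item[(i)] for every $n$, the algebra $k[V^{\oplus n}]^G$ is the integral
closure of $\pol_nk[V]^G$ in the field of fractions of the latter;
\item[(ii)] up to duality, $V$ is in row $1$ of Table~{\rm\ref{tab}} and
is none of $R_2$, $R_3$, $R_4$, $R_2\oplus R_2$, $S^3k^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). By Lemma~\ref{row1} and Theorem~\ref{normal}, we need only
show that the nonstable vectors have codimension at least $2$. They form a
finite union of sets $G\cdot V_{\ge0}(\gamma)$, with $\gamma$ nontrivial
and diagonal, and with exponents $\gamma_1\ge\dots\ge\gamma_m$. Let $r$ be
the number of $\gamma$-negative roots. Then
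$\dim G\cdot V_{\ge0}(\gamma)\le\dim V_{\ge0}(\gamma)+r$. So it suffices
to find $r+2$ negative weights of $V$, counted with multiplicity.

For $m=2$ we have $r=1$, and the modules in (ii) have at least three
negative weights. Let $m\ge3$, let $V(\lambda)$ be a summand, and put
$d=d(\lambda)$. Multiplication by the $w_i$ shows that all weights of
$S^dk^m$ occur in $V(\lambda)$. Among them are the $r+1$ distinct negative
weights $d\ve_m$ and $(d-m)\ve_m+\alpha$, where $\alpha$ runs over the
$\gamma$-negative roots. A further one is $(d-m)\ve_m$ if $d>m$, and
$\ve_3+3\ve_4$ if $d=m=4$. If $d=m=3$, it is the lowest weight of
$V(\lambda)$ when $\lambda\ne3\omega_1$, and otherwise it comes from a
second summand.

Conversely, (i) forces $\pind(V)=\infty$. By Theorem~\ref{main}, it
remains to exclude the following modules, where $R_2$ is the case $m=3$ of
$k^m$.
\[
\renewcommand{\arraystretch}{1.2}
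\begin{array}{l|ccccccc}
V&k^m&R_3&R_4&R_2^{\oplus2}&S^3k^3&S^2k^3&S^2k^4\\ \hline
\text{degrees}&2&4&2,3&2,2,2&4,6&3&4\\
n&m&2&2&2&2&3&3\\
\text{number}&\binom{m+1}2&5&7&9&12&10&15
\end{array}
\]
The rows give the degrees of generators of $k[V]^G$, a choice of $n$, and
the number of polarizations of these generators. In each case this number
equals $n\dim V-\dim G$, which is at most $\dim V^{\oplus n}\quo G$. Since
$\nu_n$ is finite, the polarizations are algebraically independent. So
$\pol_nk[V]^G$ is integrally closed, and (i) would make $\nu_n$ an
isomorphism. None of these pairs $(V,n)$ occurs in Schwarz's
classification \cite[Section 4]{S2} of the cases where it is one.
\end{proof}

\end{document}
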